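\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\sIstar}{\mathfrak{s}_{\mathrm{game}^{\ast}}^{\mathrm{I}}}
\newcommand{\sIwstar}{\mathfrak{s}_{\mathrm{game}^{\ast\ast}}^{\mathrm{I}}}
\newcommand{\tri}{\triangleleft_{*}}
\newcommand{\trii}{\triangleleft_{**}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\on}{\mathord{\upharpoonright}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\newtheorem{teorema}{Theorem}
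\renewcommand{\theteorema}{\Alph{teorema}}

\title{Separating the game-theoretic splitting numbers\\ by flipping Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruz Chapital, Goto, Hayashi and Yamazoe proved that the splitting number and two of its game-theoretic variants can take three different values. We give a short, self-contained proof. All iterands are instances of Solovay's almost disjoint forcing, and ordinary Cohen reals witness all upper bounds. The preservation theory for splitting families quoted in the original proof is replaced by one observation: in a suitably indexed iteration, every condition is compatible with its image under the automorphism that flips a sufficiently late tail of a Cohen real. The proof also removes the assumption on cardinal arithmetic from the theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

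We are concerned with two games introduced by Cruz Chapital, Goto, Hayashi and Yamazoe \cite{CGHY}. Both are played as in Table \ref{table:game}. The moves are bits, so the players build sets $x,y\subseteq\omega$, and Player II has to build a member of a given family $\mathcal{A}\subseteq\mathcal{P}(\omega)$.

\begin{table}[h]
\caption{A run of either game}\label{table:game}
\centering
\begin{tabular}{l|lllll}
Player I & $x(0)$ & & $x(1)$ & & $\dots$\\ \hline
Player II & & $y(0)$ & & $y(1)$ & $\dots$
\end{tabular}
\end{table}

If both sets are infinite, II wins exactly when $y$ splits $x$. If just one is finite, its player loses. If both are finite, II wins the \textit{splitting* game} and I wins the \textit{splitting** game}.

We use the formalization of \cite[Definition 2.4]{CGHY}, in which a strategy is tested against the members of $\mathcal A$ only. View a strategy of I as the set $\sigma\subseteq2^{<\omega}$ of positions at which it plays $1$. Against $y$ it produces $\sigma*y=\{n:y\on n\in\sigma\}$. Put
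\begin{align*}
y\tri\sigma&\iff \sigma*y\text{ is infinite and is not split by }y,\\
y\trii\sigma&\iff y\tri\sigma\text{ or }y\text{ is finite}.
\end{align*}
Then $\sIstar$ is the least size of a family $\mathcal A$ such that no $\sigma$ satisfies $y\tri\sigma$ for all $y\in\mathcal A$, and $\sIwstar$ is defined likewise from $\trii$. The number $\fraks_\sigma$ is the least size of a family such that any countably many infinite sets are all split by one of its members.

The main theorem of \cite{CGHY} is the consistency of $\fraks=\fraks_\sigma<\sIstar<\sIwstar$. More precisely, by \cite[Theorem 3.17, Remark 3.18]{CGHY} these numbers can take any uncountable regular values $\theta\le\kappa\le\lambda$, provided that $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. We prove this without the proviso.

\begin{teorema}[Theorem \ref{thm:main}]\label{thm:A}
For any uncountable regular $\theta\le\kappa\le\lambda$, some ccc poset forces
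\[
\frakp=\fraks=\fraks_\sigma=\theta,\qquad\sIstar=\kappa,\qquad\sIwstar=\lambda.
\]
\end{teorema}

The original proof has two substantial parts. To keep $\sIstar$ small, it takes Fr\'echet limits of uniform $\Delta$-systems of conditions in an iteration; Yamazoe \cite{Yam} later applied the same method to evasion numbers. To keep $\fraks$ small, it quotes the theory of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}. That theory constructs a homogeneous edge-labeled graph of size $\aleph_1$, adds a splitting family by a poset built on the graph, and preserves the family along symmetric iterations of restricted Suslin posets. The restricted posets are the source of the assumption on $\kappa$.

We need neither part. In Section \ref{sec:ZFC} we reduce the upper bound on $\sIstar$ to keeping certain functions in $\omega^\omega$ unbounded, which takes only a classical compactness argument. In Section \ref{sec:consistency} we keep $\fraks$ small by flipping tails of Cohen reals. Each iterand carries a label, chosen so that a late flip either fixes a coordinate of a given condition or moves it out of the support of that condition. The condition is then compatible with its image, and this already shows that the Cohen reals remain splitting (Main Lemma \ref{mainlem}).

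Several ideas are borrowed. The generic strategies, and the insight that compactness distinguishes the two games, come from \cite{CGHY}. Preserving splitting families through the symmetry of an iteration goes back to Judah and Shelah \cite{JS88}. Closing the iterands under a group, taking products of all their variants, and noting that each name is moved by only a small part of the group are ideas of \cite{GKMS}. Lemma \ref{lem:unbounded} is known: it combines arguments of Miller \cite{Mil} and Judah and Shelah \cite{JS90}, and general forms appear in \cite{Mej,BCM}. What is new is the use of tail flips and labels in place of the graph and the Suslin posets, and the reduction to unbounded functions. We include proofs of all the lemmas, and assume only basic facts about Cohen forcing and finite support iterations of ccc posets.

We close this section with some notation. Subsets of $\omega$ are identified with their characteristic functions. We write $\zero$ and $\one$ for the families of finite and of cofinite sets, and $\langle j\rangle^m$ for the constant sequence of length $m$ with value $j$. On $\omega^\omega$, $\le$ is the pointwise order and $\le^*$ is the eventual order. For $\frakp$, $\fraks$, $\frakb$ and the inequality $\frakp\le\fraks$, see \cite{Bla}. Clearly $\fraks\le\fraks_\sigma$.

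\section{ZFC results}\label{sec:ZFC}

Two facts about strategies will give the upper bounds on the game numbers. The first is \cite[Lemma 2.8]{CGHY}, and the second isolates an idea from the proof of \cite[Theorem 2.9]{CGHY}.

\begin{lem}\label{lem:cohen}
Suppose $y\trii\sigma$ for all $y\in\one$. If $c$ is a Cohen real over a model containing $\sigma$, then $c$ splits $\sigma*c$. In particular, $c\trii\sigma$ fails.
\end{lem}
\begin{proof}
Every $s\in2^{<\omega}$ has an extension in $\sigma$, because $\sigma*(s^\frown\langle1\rangle^\omega)$ is infinite. This extension can be followed by either bit. So, by genericity, for each $j<2$ there are infinitely many $n$ with $c\on n\in\sigma$ and $c(n)=j$.
\end{proof}

For $y\notin\zero\cup\one$ and $j<2$, define $f_{y,j}\in\omega^\omega$ by
\[
f_{y,j}(k)=\min\{m\ge k:y(m)\ne j\}.
\]

\begin{lem}\label{lem:runs}
Suppose $y\tri\sigma$ for all $y\in\zero\cup\one$. Then there is $h\in\omega^\omega$ such that every $y\notin\zero\cup\one$ with $y\tri\sigma$ satisfies $f_{y,0}\le^*h$ or $f_{y,1}\le^*h$.
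\end{lem}
\begin{proof}
By the hypothesis we can choose $h(k)$ so large that for all $s\in2^k$ and $j<2$ there is $n\in[k,h(k)]$ with $s^\frown\langle j\rangle^{n-k}\in\sigma$. If $f_{y,j}(k)>h(k)$, then $y$ has constant value $j$ on $[k,h(k)]$, so some $n\ge k$ in $\sigma*y$ has $y(n)=j$. If this happens infinitely often for both values of $j$, then $y$ splits $\sigma*y$.
\end{proof}

\section{Consistency results}\label{sec:consistency}

Fix uncountable regular cardinals $\theta\le\kappa\le\lambda$. Our iterands are the almost disjoint forcings of Solovay (see \cite{MS}).

\begin{defi}
For $A\subseteq2^\omega$, the poset $\Sol(A)$ consists of the pairs $(s,F)$ with $s\in[\omega]^{<\omega}$ and $F\in[A]^{<\omega}$. We let $(t,H)\le(s,F)$ if $t$ end-extends $s$, $H\supseteq F$ and $(t\setminus s)\cap\bigcup F=\emptyset$. We call $s$ the \textit{stem} of $(s,F)$.
\end{defi}

Conditions with the same stem are compatible, and $\Sol(A)$ is $\sigma$-centered. Let $d$ be the union of the stems in a generic filter. If $A=\emptyset$, then $d$ is a Cohen real. In general, by density:
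\begin{itemize}
\item[(S1)] $d\cap a$ is finite for every $a\in A$.
\item[(S2)] $d\cap b$ is infinite for every ground model set $b$ that is not almost covered by finitely many members of $A$.
\end{itemize}

Fix a recursive bijection between $\omega$ and $2^{<\omega}$, so that $d$ can also be read as a strategy. For $y\in2^\omega$ put
\[
a_y=\{y\on n:y(n)=0\},\qquad\text{and let}\qquad K=\{a_y:y\in2^\omega\}.
\]
The map $y\mapsto a_y$ is continuous, so $K$ is compact.

\begin{lem}\label{lem:generic}
Let $Y\subseteq2^\omega$ and let $d$ be generic for $\Sol(\{a_y:y\in Y\})$. Then $z\tri d$ for every infinite $z\in Y$ and for every finite $z\notin Y$.
\end{lem}
\begin{proof}
Let $b=\{z\on n:n<\omega\}$. For $y\ne z$ the set $b\cap a_y$ is finite, and if $z$ is infinite then so is $b\setminus a_z$. Hence in both cases (S2) applies to $b$, and $d*z$ is infinite. If $z\in Y$, then $d*z\subseteq^*z$ by (S1). If $z$ is finite, it splits nothing.
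\end{proof}

Call $\langle f_\alpha:\alpha<\kappa\rangle$ \textit{strongly unbounded} if for every $h\in\omega^\omega$ there are fewer than $\kappa$ many $\alpha$ with $f_\alpha\le h$. Using $\le^*$ gives the same notion, since $f\le^*h$ implies $f\le h+m$ for some constant $m$.

\begin{lem}\label{lem:unbounded}
Consider a finite support iteration in which each iterand is forced to be $\Sol(A)$ for some $A$ that is compact or has size $<\kappa$. Then every strongly unbounded sequence $\langle f_\alpha:\alpha<\kappa\rangle$ remains so in the extension.
\end{lem}
\begin{proof}
Induct on the length. Limits of uncountable cofinality add no new reals. In the other cases a failure gives a name $\dot h$, a set $X\in[\kappa]^\kappa$, and conditions $p_\alpha\Vdash f_\alpha\le\dot h$ for $\alpha\in X$.

\textit{Successor step.} Working in the last intermediate model, we may assume that the forcing is a single $\Sol(A)$. Shrink $X$ so that $p_\alpha=(s,\{a^\alpha_r:r<l\})$ with $s$ and $l$ fixed, and so that all $a^\alpha_r$ lie in one compact set $L\subseteq A$. (If $|A|<\kappa$, make all $p_\alpha$ equal.) Since $\{f_\alpha:\alpha\in X\}$ is not pointwise bounded, there are $k<\omega$ and $\alpha_m\in X$ with $f_{\alpha_m}(k)\to\infty$. Passing to a subsequence, assume $a^{\alpha_m}_r\to a_r\in L$ for each $r<l$. Take $(t,H)\le(s,\{a_r:r<l\})$ forcing $\dot h(k)=v$ for some $v$. For large $m$ we have $a^{\alpha_m}_r\cap t=a_r\cap t$ for all $r<l$. Then $(t,H\cup\{a^{\alpha_m}_r:r<l\})$ extends both $(t,H)$ and $p_{\alpha_m}$, so $f_{\alpha_m}(k)\le v$, a contradiction.

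\textit{Limit step of countable cofinality.} Shrink $X$ so that all $p_\alpha$ lie in one proper initial segment of the iteration. Since this segment is ccc and $\kappa$ is uncountable and regular, it has a generic filter $G$ for which $X'=\{\alpha\in X:p_\alpha\in G\}$ has size $\kappa$. In $V[G]$, the rest of the iteration forces $f_\alpha\le\dot h$ for all $\alpha\in X'$. Deciding $\dot h(k)$ shows that $\{f_\alpha(k):\alpha\in X'\}$ is bounded for each $k$, contrary to the induction hypothesis.
\end{proof}

We now define the iteration together with its symmetries. For $\alpha<\theta$ and $n<\omega$, let $\pi_{\alpha,n}\in2^{\kappa\times\omega}$ be the characteristic function of $\{\alpha\}\times[n,\omega)$. For $\delta<\theta$, let $\Gamma_\delta$ be the group generated, under addition modulo $2$, by the $\pi_{\alpha,n}$ with $\delta\le\alpha<\theta$. Put $\Gamma=\Gamma_0$. Note that $\Gamma$ is abelian and $|\Gamma/\Gamma_\delta|<\theta$.

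From now on, \textit{name} means nice name for a subset of $\omega$. An action of $\Gamma$ on a poset by automorphisms induces an action on names, and hence on sets of names.

\begin{defi}\label{defi:iteration}
We define posets $\PP_\xi$, each with an action of $\Gamma$, by recursion on $\xi\le\lambda$.
\begin{enumerate}
\item $\PP_0$ is the poset of finite partial functions from $\kappa\times\omega$ to $2$. It adds Cohen reals $c_\alpha$ for $\alpha<\kappa$. The action is $gp=p+g\on\dom(p)$.

\item Given $\PP_\xi$, let $K_\xi$ be the set of all $\PP_\xi$-names forced to belong to $K$. The \textit{indices of level $\xi$} are the following triples:
\begin{itemize}
\item $(\xi,K_\xi,\Gamma)$;
\item all $(\xi,N,C)$ such that, for some $\delta<\theta$, $N$ is a $\Gamma_\delta$-invariant set of fewer than $\kappa$ many $\PP_\xi$-names and $C$ is a coset of $\Gamma_\delta$ in $\Gamma$.
\end{itemize}
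The action on indices is $g(\xi,N,C)=(\xi,gN,g+C)$. The result is again an index, because $K_\xi$ is $\Gamma$-invariant and $\Gamma$ is abelian.

\item For $\xi>0$, a condition $p\in\PP_\xi$ consists of a \textit{Cohen part} $p^0\in\PP_0$, a finite set $\supp(p)$ of indices of levels $<\xi$, and, for each $i=(\eta,N,C)\in\supp(p)$, a pair $p(i)=(s,F)$ with $s\in[\omega]^{<\omega}$ and $F\in[N]^{<\omega}$. We let $q\le p$ if $q^0\supseteq p^0$, $\supp(q)\supseteq\supp(p)$, and $q\on\eta\Vdash_{\PP_\eta}q(i)\le p(i)$ for each $i\in\supp(p)$, where $\eta$ is the level of $i$.

\item The condition $gp$ has Cohen part $gp^0$ and support $\{gi:i\in\supp(p)\}$, and $(gp)(gi)=(s,gF)$ whenever $p(i)=(s,F)$.
\end{enumerate}
\end{defi}

The action commutes with restriction to earlier levels, so by induction it is an action by automorphisms. Put $\PP=\PP_\lambda$.

Thus $\PP$ is the usual dense subset, with decided stems, of the following finite support iteration. Start with $\PP_0$. At level $\xi$, force with the finite support product of the posets $\Sol(N[G])$ over all indices $(\xi,N,C)$, where $N[G]$ is the set of values of the names in $N$. The label $C$ has no effect on the factor, and serves only to tell copies apart.

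We may regard each product as a finite support iteration of its factors, with $\Sol(K)$ taken first. Hence $\PP$ is ccc, and Lemma \ref{lem:unbounded} applies to the part of $\PP$ after $\PP_0$.

\begin{lem}\label{lem:support}
Every condition and every name is fixed by $\Gamma_\delta$ for some $\delta<\theta$.
\end{lem}
\begin{proof}
Induct on $\xi$. A condition in $\PP_\xi$ is made of a Cohen part, finitely many indices and stems, and finitely many names from earlier levels. Each of these is fixed by some $\Gamma_\delta$, and we take the largest $\delta$. A $\PP_\xi$-name involves only countably many conditions, and $\theta$ is uncountable and regular.
\end{proof}

\begin{mainlem}\label{mainlem}
Let $\alpha<\theta$, and let $\dot x$ be a $\PP$-name that is forced to be infinite and is fixed by $\Gamma_\alpha$. Then $\PP$ forces that $\dot c_\alpha$ splits $\dot x$.
\end{mainlem}
\begin{proof}
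Otherwise there are $p\in\PP$, $j<2$ and $m<\omega$ such that
\[
p\Vdash\dot c_\alpha(k)=j\text{ for all }k\in\dot x\setminus m.
\]
Write $\pi_n$ for $\pi_{\alpha,n}$. This automorphism fixes $\dot x$ and flips $\dot c_\alpha$ from $n$ onward, so
\[
\pi_np\Vdash\dot c_\alpha(k)=1-j\text{ for all }k\in\dot x\setminus\max\{m,n\}.
\]
Hence $p$ and $\pi_np$ are incompatible for every $n$.

Let $i=(\xi,N,C)\in\supp(p)$, where $C$ is a coset of $\Gamma_\delta$. If $\delta\le\alpha$, then $\pi_n\in\Gamma_\delta$, so $\pi_ni=i$ for all $n$. If $\delta>\alpha$, then all members of $\Gamma_\delta$ vanish on $\{\alpha\}\times\omega$. So the cosets $\pi_n+C$ are pairwise distinct, and $\pi_ni\notin\supp(p)$ for all large $n$.

We can therefore fix $n$ so large that $\pi_np^0=p^0$ and each $i\in\supp(p)$ is either fixed by $\pi_n$ or moved out of $\supp(p)$. Then $p$ and $\pi_np$ have the same Cohen part, and the same stem at every index common to their supports. Taking the union of the supports, and the union of the two finite sets of names at each common index, gives a common extension. This is a contradiction.
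\end{proof}

\begin{thm}\label{thm:main}
$\PP$ forces $\frakp=\fraks=\fraks_\sigma=\theta$, $\sIstar=\kappa$ and $\sIwstar=\lambda$.
\end{thm}
\begin{proof}
Let $G$ be generic and $V_\xi=V[G\cap\PP_\xi]$. Since $\PP$ is ccc and $\lambda$ is regular, every sequence of fewer than $\lambda$ reals in $V[G]$ belongs to some $V_\xi$ with $\xi<\lambda$. Each index $(\xi,N,C)$ contributes a set that is $\Sol(N[G])$-generic over $V_\xi$.

\medskip\noindent\textit{$\frakp\ge\theta$.}
Let $Y\in V_\xi$ be a family of fewer than $\theta$ sets, all of whose finite intersections are infinite. Take a set $N\in V$ of fewer than $\theta$ many $\PP_\xi$-names with $N[G]=\{\omega\setminus y:y\in Y\}$. By Lemma \ref{lem:support}, one $\Gamma_\delta$ fixes all of them, so $(\xi,N,\Gamma_\delta)$ is an index. By (S1) and (S2), its generic set is an infinite pseudo-intersection of $Y$.

\medskip\noindent\textit{$\fraks_\sigma\le\theta$.}
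By Lemma \ref{lem:support}, any countably many infinite sets have names fixed by one $\Gamma_\alpha$, and we may take these names to be forced infinite. By Main Lemma \ref{mainlem}, $c_\alpha$ splits all these sets. So $\{c_\alpha:\alpha<\theta\}$ is a witness, and $\frakp=\fraks=\fraks_\sigma=\theta$.

\medskip\noindent\textit{$\sIstar\ge\kappa$.}
Let $Y\in V_\xi$ be a family of fewer than $\kappa$ reals. Take a set $N_0\in V$ of fewer than $\kappa$ many $\PP_\xi$-names with $N_0[G]=\{a_y:y\in Y\setminus\zero\}$, each forced to be of the form $a_y$ with $y$ infinite. Let $N$ be the union of their $\Gamma$-orbits. Each orbit has size $<\theta$ by Lemma \ref{lem:support}, so $|N|<\kappa$ and $(\xi,N,\Gamma)$ is an index. The names in $N$ are still forced to be of that form. So $N[G]=\{a_y:y\in Y'\}$ for some $Y'\in V_\xi$ that contains $Y\setminus\zero$ and has no finite member. By Lemma \ref{lem:generic}, the generic set $d$ at this index satisfies $y\tri d$ for all $y\in Y'\cup\zero\supseteq Y$.

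\medskip\noindent\textit{$\sIstar\le\kappa$.}
For each $j<2$, the sequence $\langle f_{c_\alpha,j}:\alpha<\kappa\rangle$ is strongly unbounded in $V_0$. Indeed, all but countably many $c_\alpha$ are Cohen over a given $h\in V_0$, and such a $c_\alpha$ has constant value $j$ on some interval $[k,h(k)]$. By Lemma \ref{lem:unbounded}, both sequences are strongly unbounded in $V[G]$. By Lemma \ref{lem:runs}, no $\sigma$ can then satisfy $y\tri\sigma$ for all $y\in\zero\cup\one\cup\{c_\alpha:\alpha<\kappa\}$.

\medskip\noindent\textit{$\sIwstar\ge\lambda$.}
By Lemma \ref{lem:generic}, the generic set $d$ at the index $(\xi,K_\xi,\Gamma)$ satisfies $y\trii d$ for all reals $y\in V_\xi$.

\medskip\noindent\textit{$\sIwstar\le\lambda$.}
The index $(\xi,\emptyset,\Gamma)$ contributes a Cohen real $e_\xi$ over $V_\xi$. Every strategy lies in some $V_\xi$ with $\xi<\lambda$. So by Lemma \ref{lem:cohen}, no $\sigma$ satisfies $y\trii\sigma$ for all $y\in\one\cup\{e_\xi:\xi<\lambda\}$.
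\end{proof}

The ground model was arbitrary. Starting from one with $2^{\aleph_0}>\lambda$ puts all three values below the continuum as well.

\section{Questions and discussions}\label{sec:que}

The following by-product of Lemma \ref{lem:runs} is not needed for Theorem \ref{thm:A}, but it explains why unbounded functions appear in the proof.

\begin{prop}
$\sIstar=\min\{\sIwstar,\max\{\frakb,\fraks\}\}$.
\end{prop}
\begin{proof}
The inequalities $\fraks\le\sIstar\le\sIwstar$ and $\min\{\sIwstar,\frakb\}\le\sIstar$ are in \cite[Section 2]{CGHY}, so it remains to show $\sIstar\le\max\{\frakb,\fraks\}$. Kamburelis and W\k{e}glorz \cite{KW} proved that there is a family $Y$ of size $\max\{\frakb,\fraks\}$ such that, for every interval partition of $\omega$, some $y\in Y$ contains infinitely many of the intervals and is disjoint from infinitely many. Given $h$, take a partition whose intervals $I$ satisfy $h(\min I)\le\max I$. The corresponding $y$ satisfies neither $f_{y,0}\le^*h$ nor $f_{y,1}\le^*h$. By Lemma \ref{lem:runs}, no $\sigma$ satisfies $y\tri\sigma$ for all $y\in Y\cup\zero\cup\one$.
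\end{proof}

In particular, $\sIstar=\frakb$ in every model of $\fraks<\sIstar<\sIwstar$.

Main Lemma \ref{mainlem} uses little about the iterands, essentially only that two conditions with the same stem are compatible. This suggests the following.

\begin{question}
Can tail flips and coset labels also replace the graphs in the main construction of \cite{GKMS}, where the splitting and reaping numbers are separated from the entries of Cicho\'n's diagram?
\end{question}

\begin{thebibliography}{99}
\bibitem{Bla} A. Blass. Combinatorial cardinal characteristics of the continuum. \textit{Handbook of Set Theory}, Springer, 2010, 395--489.
\bibitem{BCM} J. Brendle, M. A. Cardona and D. A. Mej\'ia. Filter-linkedness and its effect on preservation of cardinal characteristics. \textit{Ann. Pure Appl. Logic} 172 (2021). arXiv:1809.05004.
\bibitem{CGHY} J. A. Cruz Chapital, T. Goto, Y. Hayashi and T. Yamazoe. Game-theoretic variants of splitting number. arXiv:2412.19556.
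\bibitem{GKMS} M. Goldstern, J. Kellner, D. A. Mej\'ia and S. Shelah. Preservation of splitting families and cardinal characteristics of the continuum. \textit{Israel J. Math.} 246 (2021), 73--129.
\bibitem{JS88} H. Judah (J. Ihoda) and S. Shelah. Souslin forcing. \textit{J. Symbolic Logic} 53 (1988), 1188--1207.
\bibitem{JS90} H. Judah and S. Shelah. The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing). \textit{J. Symbolic Logic} 55 (1990), 909--927.
\bibitem{KW} A. Kamburelis and B. W\k{e}glorz. Splittings. \textit{Arch. Math. Logic} 35 (1996), 263--277.
\bibitem{MS} D. A. Martin and R. M. Solovay. Internal Cohen extensions. \textit{Ann. Math. Logic} 2 (1970), 143--178.
\bibitem{Mej} D. A. Mej\'ia. Matrix iterations with vertical support restrictions. arXiv:1803.05102.
\bibitem{Mil} A. W. Miller. Some properties of measure and category. \textit{Trans. Amer. Math. Soc.} 266 (1981), 93--114.
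\bibitem{Yam} T. Yamazoe. Evasion numbers via zero-prediction. arXiv:2605.26611.
\end{thebibliography}

\end{document}
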